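# A short proof of Karasev's theorem on quantum integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev's theorem says that, near its regular tori, a quantum integrable system is equivalent modulo $O(\hbar^\infty)$ to a deformed classical integrable system. The deformed tori give the spectrum and the long-time dynamics. We give a short proof, to all orders and for general star products. The spectrum is obtained from one approximate eigenvector, found by the pigeonhole principle, and a family of ladder operators. No WKB construction or Fourier integral operator is used.

## 1. Known results and what is new

The theorem consists of Theorems 2.1, 3.1 and 3.2 of [K] and their all-orders extension, the Proposition in §4 of [K]. There are three earlier approaches to it or to its parts.

* Karasev [K] proves the geometric statement modulo $\hbar^4$ for the Moyal product by a tensor calculation. At higher orders the corresponding step is left "to be checked". His spectral argument is a sketch based on the periodicity of the action operators. Periodicity alone does not show that every lattice point occurs.
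* Bohr–Sommerfeld rules were proved for pseudodifferential operators by Colin de Verdière [CdV], Charbonnel [Cb] and Vũ Ngọc [V1, §5], and for Toeplitz operators by Charles [Ch]. See also [AC] and the recent account [V2]. These proofs use Fourier integral operators or Lagrangian states adapted to the quantization.
* Reshetikhin–Yakimov [RY] and Garay–van Straten [GS] obtain related formal normal forms using Fedosov's theory. The simplest formal argument I know is Cargo's [Ca]. It uses three inductions, assumes globally smooth oscillator coordinates, and postulates the spectrum of the number operators.

What is new here is the proof. It makes three simplifications.

1. We seek the quantum actions among the $*$-functions of the Hamiltonians. They then commute automatically, and one induction suffices. Karasev's tensor identity and its higher-order analogues are never needed.
2. We do not construct eigenfunctions on prescribed tori. Almost commuting operators have *some* common approximate eigenvector, and ladder operators carry it to every lattice point. This removes microlocal normal forms, transport equations, caustics and gluing, and it treats all quantizations at once.
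3. The Maslov index is then needed only to locate the origin of the lattice. A single Gaussian does this.

Several ingredients are borrowed. Correcting commutation relations by the Jacobi identity and a primitive is the usual quantum Darboux argument [Ca, Theorem 1]. Action operators are built as functions of the Hamiltonians in [CdV, AC]. Ladder operators go back to Dirac, and Lemmas 1–3 are elementary facts of a standard kind. Gaussians are a known way to obtain Maslov indices [CRR]. No result of [K] is used.

## 2. Setting and statement

### The star product

Let $U=B\times\mathbb T^n$ be a classical action–angle chart in a symplectic manifold. Here $B\subset\mathbb R^n$ is open and contractible, and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The coordinates are $(s,\tau)$, with $\omega=ds_j\wedge d\tau^j$ and $\{s_j,\tau^l\}=\delta_j^l$. Repeated indices are summed.

As in [K, §4], $*$ is an associative bidifferential product on $C^\infty(U)[[\hbar]]$ with unit $1$, such that
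$$
\tfrac12(a*b+b*a)=ab+O(\hbar^2),\qquad
[a,b]_*:=\tfrac i\hbar(a*b-b*a)=\{a,b\}-\hbar^2\langle\!\langle a,b\rangle\!\rangle+O(\hbar^4)
$$
are series in $\hbar^2$ of real operators. The Hamiltonians $H_1,\dots,H_n$ are real series in $\hbar^2$ with
$$
[H_j,H_l]_*=0,\qquad H=f^0(s)+O(\hbar^2),\qquad \det Df^0\ne0 .
$$

For commuting $A=(A_1,\dots,A_n)$ and a polynomial $h$, let $h(A)_*$ denote $h$ evaluated with the $*$-product.

**Lemma 1.** *Let the $A_j$ be commuting real series with leading terms $A^0_j$. There are smooth functions $c_{r\gamma}$, finitely many for each $r$, such that for all polynomials $h$*
$$
h(A)_*=\sum_{r,\gamma}\hbar^r c_{r\gamma}\,(\partial^\gamma h)(A^0).\tag{1}
$$
*The $c_{r\gamma}$ do not change when real constants are added to the $A_j$.*

*Proof.* Fix a point $x$ and expand $h$ about $A^0(x)$. This gives (1), with $c_{r\gamma}(x)$ the $\hbar^r$-coefficient of $(A-A^0(x))^{*\gamma}/\gamma!$ at $x$. In each term of this coefficient, the number of factors that are differentiated or replaced by a higher coefficient of $A$ is bounded in terms of $r$. Every other factor vanishes at $x$. Hence $c_{r\gamma}=0$ for large $|\gamma|$. ∎

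Formula (1) defines $h(A)_*$ for smooth $h$, and by linearity for series $h$. At a given point and order it involves only a finite jet of $h$, and every finite jet is the jet of a polynomial. So **identities valid for polynomials remain valid for smooth functions**. In particular,
$$
(gh)(A)_*=g(A)_**h(A)_*,\qquad h\big(F(A)_*\big)_*=(h\circ F)(A)_* .
$$
Ordinary compositions of formal series are understood as Taylor expansions.

On commuting elements, $*$ equals its symmetrization. Thus, if $h$ and $A$ are real and even in $\hbar$, so is $h(A)_*$, and
$$
h(A)_*=h(A)-\hbar^2\Delta_{A^0}h+O(\hbar^4).\tag{2}
$$
This defines Karasev's diffusion operator $\Delta$.

### Operators

For the statements about operators, assume we have Hilbert spaces $\mathcal H_\hbar$, self-adjoint operators $\hat H_j$, and linear maps $\mathrm{Op}$ from $C_c^\infty(U)$ to bounded operators. We require:

* **(Q1)** $\mathrm{Op}(\bar a)=\mathrm{Op}(a)^*$ and $\|\mathrm{Op}(a)\|=O(1)$. If $a\neq0$, then $\liminf_{\hbar\to0}\|\mathrm{Op}(a)\|>0$.
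* **(Q2)** $\mathrm{Op}(a)$ maps into the domain of $\hat H_j$. As asymptotic expansions in operator norm, $\mathrm{Op}(a)\mathrm{Op}(b)\sim\mathrm{Op}(a*b)$ and $\hat H_j\mathrm{Op}(a)\sim\mathrm{Op}(H_j*a)$.

Upper bounds are uniform on bounded subsets of $C_c^\infty(U)$. These conditions make precise the assumption in [K] that the operators represent the star product faithfully. They hold for Weyl quantization with $H_j$ in the usual symbol classes [Z, Ch. 4].

Write $\equiv$ for equality modulo $O(\hbar^\infty)$ in norm. Let $\mathcal A$ be the space of series $a=\sum\hbar^ra_r$ whose coefficients have a common compact support in $U$. The *quantization* of $a$ is
$$\hat a=\sum_{r\le r(\hbar)}\hbar^r\mathrm{Op}(a_r),$$
where $r(\hbar)\to\infty$ sufficiently slowly. Then $\hat a$ is well defined modulo $O(\hbar^\infty)$, and
$$\hat a\hat b\equiv\widehat{a*b},\qquad \hat H_j\hat a\equiv\widehat{H_j*a}.$$
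By the usual diagonal choice, one $r(\hbar)$ serves countably many coefficientwise bounded families, with uniform estimates on each.

### The theorem

**Theorem.**

**(a) Geometry.** *There are real series in $\hbar^2$,*
$$S=s+O(\hbar^2),\qquad\Theta=\tau+O(\hbar^2),\qquad f=f^0+O(\hbar^2),$$
*with $S$ and $\Theta-\tau$ single-valued on $U$, such that*
$$
[S_j,S_l]_*=[\Theta^j,\Theta^l]_*=0,\qquad [S_j,\Theta^l]_*=\delta_j^l,\qquad H_j=f_j(S)_* .\tag{3}
$$
*The energy functions $H_j^\hbar=f_j(S)$ are in involution for the symplectic form $\omega^\hbar=dS_j\wedge d\Theta^j$. Their level tori are Lagrangian, and $(S,\Theta)$ are their action–angle coordinates. Moreover,*
$$H^\hbar_j=H_j+\hbar^2\Delta_sf_j^0+O(\hbar^4),\qquad\omega^\hbar=\omega+\hbar^2\varkappa+O(\hbar^4),$$
*where*
$$
\varkappa=\tfrac12\langle\!\langle s_j,s_l\rangle\!\rangle\, d\tau^j\wedge d\tau^l
+\langle\!\langle s_j,\tau^l\rangle\!\rangle\, ds_l\wedge d\tau^j
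+\tfrac12\langle\!\langle \tau^j,\tau^l\rangle\!\rangle\, ds_j\wedge ds_l .
$$

For the remaining parts assume (Q1) and (Q2). Let $K\subset B$ be compact, and let $\chi\in C_c^\infty(B)$ be real and equal to $1$ near $K$. Write
$$h[S]=\text{the quantization of }(\chi h)(S)_* .$$
Cut $f$ off outside a neighbourhood of $\operatorname{supp}\chi$, so that it is defined and compactly supported on $\mathbb R^n$. Put $e_k=\exp(ik\cdot\Theta)_*$ for $k\in\mathbb Z^n$.

**(b) Dynamics.** *Every $a\in\mathcal A$ supported over $K$ has a rapidly convergent expansion $a=\sum_k e_k*g_k(S)_*$. Let $A_k$ be the quantization of its $k$-th term. For every $j$ and $L$, uniformly for $|t|\le\hbar^{-L}$,*
$$
e^{it\hat H_j/\hbar}\,\hat a\,e^{-it\hat H_j/\hbar}\equiv\sum_kA_k\,e^{itD_k/\hbar},
\qquad D_k=\big(f_j(\cdot+\eta)-f_j\big)[S]\,\Big|_{\eta=\hbar k}.\tag{4}
$$
*In particular, functions of $S$ are conserved, so the deformed tori are preserved. Up to $O(\hbar|t|)$, the motion along them is the rotation with frequencies $\nabla f_j(S)$. Its next correction is the diffusion with tensor $\nabla^2f_j(S)$.*

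**(c) Spectrum.** *There is $\mu=\mu(\hbar)\in\mathbb R^n$, independent of $K$, such that uniformly for $\lambda\in(\mu+\hbar\mathbb Z^n)\cap K$ there are unit vectors $\psi_\lambda$ with $\hat H_j\psi_\lambda\equiv f_j(\lambda)\psi_\lambda$ for all $j$. Here $f_j(\lambda)$ denotes an asymptotic sum. Hence*
$$\operatorname{dist}\big(f_j(\lambda),\operatorname{Spec}\hat H_j\big)=O(\hbar^\infty).$$

**(d) Maslov correction.** *Suppose that $\mathrm{Op}$ is Weyl quantization on $T^*\mathbb R^n$ and that $2\pi s_j=\oint p\,dq$ over the $j$-th basic cycle. Then one can take $\mu_j=\hbar m_j/4+O(\hbar^2)$, where $m_j$ is the Maslov index of that cycle.*

**Scope.** Every regular torus has a neighbourhood of the form $U$. Karasev's construction of the angles also restricts the action domain, since his formula (3.16) requires it to be star-shaped. We do not need his irreducibility assumption.

Part (d) necessarily refers to a particular quantization. On $T^*\mathbb T$, Weyl quantization on functions with $u(q+2\pi)=e^{2\pi ic}u(q)$ has the same star product for every real $c$, while $\hat p$ has spectrum $\hbar(c+\mathbb Z)$. On a general manifold the actions are defined only up to constants, through the choice of primitive in [K, (3.0)], and this choice shifts $\mu$ arbitrarily.

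## 3. Proof of (a)

Put $I=(f^0)^{-1}(H)_*$, using near each point the local inverse that sends $f^0(s)$ to $s$. Then $I=s+O(\hbar^2)$, the $I_j$ commute, and $H=f^0(I)_*$. We look for $S$ of the form
$$S=F(I)_*,\qquad F=\mathrm{id}+O(\hbar^2).\tag{5}$$
For every such $S$, the $S_j$ commute and $H=f(S)_*$ with $f=f^0\circ F^{-1}$. It remains to arrange the relations involving $\Theta$.

Write $x=(\tau,s)$ and $Y=(S,-\Theta)$, so that
$$[Y_\nu,\,\cdot\,]_*=\partial/\partial x^\nu+O(\hbar^2).\tag{6}$$
The two-form
$$\Omega=\tfrac12[Y_\nu,Y_\sigma]_*\,dx^\nu\wedge dx^\sigma$$
is single-valued, because constants are central. The commutation relations in (3) say exactly that $\Omega=\omega$. We start with $S=I$ and $\Theta=\tau$, for which $\Omega=\omega+O(\hbar^2)$.

Suppose that $\Omega=\omega+\hbar^r\beta+O(\hbar^{r+2})$ with $r\ge2$ even. The Jacobi identity and (6) give $d\beta=0$. Since the $S_j$ commute, $\beta$ vanishes on every torus $\{s=\text{const}\}$. As $U$ deformation retracts onto such a torus, $\beta=d\alpha$ for a real one-form $\alpha$.

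On each torus $\alpha$ is closed, so it restricts to $u_j(s)d\tau^j+d_\tau\phi$. The function $\phi$ is smooth on $U$ if we normalize it by $\phi(s,0)=0$. After subtracting $d\phi$,
$$\alpha=u_j(s)\,d\tau^j+v^j(s,\tau)\,ds_j .$$
Now replace
$$S\ \text{ by }\ S-\hbar^ru(I)_*,\qquad \Theta\ \text{ by }\ \Theta+\hbar^rv.$$
This preserves the form (5). By (6), it changes $\Omega$ by $-\hbar^rd\alpha+O(\hbar^{r+2})$, which removes $\beta$. Induction proves (3).

The assertions about involution and tori are now immediate, since $\omega^\hbar=dS\wedge d\Theta$ and $H^\hbar$ is a function of $S$. The expansion of $H^\hbar$ is (2).

Finally, write $Y=(s,-\tau)+\hbar^2y+O(\hbar^4)$. Then $\omega^\hbar=\omega+\hbar^2d(y_\nu dx^\nu)+O(\hbar^4)$. The $\hbar^2$-coefficient of the identity $\Omega=\omega$ reads $d(y_\nu dx^\nu)=\varkappa$. ∎

**The Moyal case.** Here the symmetrized product is $ab-\frac{\hbar^2}8D^2a\cdot J^{\otimes2}\cdot D^2b+O(\hbar^4)$, where $D$ denotes Euclidean derivatives and $J$ is the standard symplectic matrix. In the proof of Lemma 1, only products of two or three factors contribute to $\Delta_s$. Their coefficients are $\frac1{2!}\cdot\frac18$ and $\frac1{3!}\cdot\frac28$. Thus
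$$
\Delta_s=\tfrac1{16}\,D^2s_j\cdot J^{\otimes2}\cdot D^2s_l\;\partial_j\partial_l
+\tfrac1{24}\,D^2s_j\cdot J^{\otimes2}\cdot(Ds_l\otimes Ds_m)\;\partial_j\partial_l\partial_m ,
$$
and (a) contains the explicit Theorem 2.1 of [K].

## 4. Proof of (b)

Apply Lemma 1 to $\Theta$ on the cover $B\times\mathbb R^n$. The $c_{r\gamma}$ are periodic, so $e_k$ is defined on $U$. Each of its coefficients is $e^{ik\cdot\tau}$ times a polynomial in $k$ with smooth coefficients.

By (3), $[S_j,h(\Theta)_*]_*=(\partial_jh)(\Theta)_*$ for polynomials $h$, and hence for smooth $h$. Therefore $S_j*e_k=e_k*(S_j+\hbar k_j)$. Passing again from polynomials to smooth functions gives the **ladder relations**
$$
h(S)_**e_k=e_k*h(S+\hbar k)_*,\qquad \bar e_k*e_k=1.\tag{7}
$$

Consider the map
$$\sum_k g_k(s)e^{ik\cdot\tau}\longmapsto\sum_k e_k*g_k(S)_* .$$
Powers of $k$ correspond to $\tau$-derivatives, so this map is a series of differential operators beginning with the identity. It is therefore invertible on $\mathcal A$ and preserves supports. This gives the expansion of $a$. Each coefficient of its $k$-th term decreases rapidly in $k$, together with all derivatives.

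By (7) and $H_j=f_j(S)_*$,
$$[\hat H_j,A_k]\equiv A_kD_k,\qquad[\hat H_j,D_k]\equiv0 .$$
In the first relation, Taylor's formula identifies the formal shift by $\hbar k$ with the actual shift in $D_k$. The decay of $g_k$ absorbs the powers of $k$ in the remainder, so the error is summable in $k$. The second relation is uniform in $k$.

Write $X(t)=e^{it\hat H_j/\hbar}Xe^{-it\hat H_j/\hbar}$. For $|t|\le\hbar^{-L}$, the second relation gives $D_k(t)\equiv D_k$. The first then gives
$$
\frac d{dt}\Big(A_k(t)e^{-itD_k/\hbar}\Big)\equiv\frac i\hbar A_k(t)\big(D_k(t)-D_k\big)e^{-itD_k/\hbar}\equiv0 .
$$
Integrating in $t$ and summing over $k$ proves (4).

Functions of $S$ are conserved because $D_0=0$. Taylor's formula also gives
$$
D_k/\hbar=(k\cdot\nabla f_j)[S]+\tfrac\hbar2\,(k\cdot\nabla^2f_j\,k)[S]+O(\hbar^2|k|^3).
$$
Keeping only the first term in (4) gives the rotation $\Theta\mapsto\Theta+t\nabla f_j(S)$, with error $O(\hbar|t|)$. Keeping two terms adds the diffusion, with error $O(\hbar^2|t|)$. ∎

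## 5. Proof of (c)

Put $P=1[S]$ and $\hat S_j=s_j[S]$. For real $h$, the operators $h[S]$ are self-adjoint and uniformly bounded, and they commute modulo $O(\hbar^\infty)$. We measure how far a vector is from living on the torus $S=\lambda$ by
$$d_\lambda(\psi)=\|(P-1)\psi\|+\sum_j\|(\hat S_j-\lambda_j)\psi\|.$$

**Lemma 2.** *Let $h\in C^\infty(\mathbb R^n)$. Uniformly for unit vectors $\psi$ and bounded $\lambda$,*
$$\|(h[S]-h(\lambda))\psi\|\le C\,d_\lambda(\psi)+O(\hbar^\infty).$$

*Proof.* Write $h(s)-h(\lambda)=\sum_j h_j(s)(s_j-\lambda_j)$, with $h_j$ depending smoothly on $\lambda$. Multiplying by $\chi^2$ and quantizing gives
$$(h[S]-h(\lambda)P)P\equiv\sum_jh_j[S]\,(\hat S_j-\lambda_jP).$$
Apply this to $\psi$. Each replacement of $P\psi$ by $\psi$ costs at most $Cd_\lambda(\psi)$. ∎

We shall use Duhamel's inequality. For bounded operators with $X$ and $X'$ self-adjoint,
$$\|e^{itX}Z-Ze^{itX'}\|\le|t|\,\|XZ-ZX'\|.\tag{8}$$

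**Lemma 3.** *Let $X$ be self-adjoint with $\|X\|=O(1)$. Suppose that finitely many bounded operators $Z_i$ and a unit vector $\psi$ satisfy $[X,Z_i]\equiv0$ and $Z_i\psi\equiv0$. Then there are a real $\xi=O(1)$ and a unit vector $\psi'$ with $Z_i\psi'\equiv0$ and $(X-\xi)\psi'\equiv0$.*

*Proof.* Choose $0<w=O(\hbar^\infty)$ such that all $\|[X,Z_i]\|$ and $\|Z_i\psi\|$ are at most $w^3$. Take $\varphi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\varphi(x-m)=1$. The sum
$$\psi=\sum_m\varphi(X/w-m)\psi$$
has $O(1/w)$ nonzero terms. So one of them, $v=\varphi(X/w-m)\psi$, has norm at least $cw$.

By the spectral theorem, $\|(X-mw)v\|\le w\|v\|$. Fourier inversion and (8) give $\|[Z_i,\varphi(X/w-m)]\|=O(w^2)$, and hence $\|Z_iv\|=O(w^2)$. Take $\psi'=v/\|v\|$ and $\xi=mw$. ∎

**Step 1: one approximate eigenvector.** Fix a real $\rho_0\in C_c^\infty(B)$ equal to $1$ on some open ball. Enlarge $K$ so that it is connected and contains $\operatorname{supp}\rho_0$. Put $P_0=\rho_0[S]$.

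If $a\ne0$ is supported over the ball, then $P_0\mathrm{Op}(a)\equiv\mathrm{Op}(a)$. By (Q1), $\mathrm{Op}(a)$ sends some unit vector to a vector whose norm is bounded below. Normalizing it gives a unit vector $\psi$ with $P_0\psi\equiv\psi$.

Apply Lemma 3 with $Z_1=P_0-1$ and with $X=\hat S_1,\dots,\hat S_n$ in turn, each time adding $X-\xi$ to the list of $Z_i$. We obtain a bounded $\mu\in\mathbb R^n$ and a new unit vector $\psi$ with
$$P_0\psi\equiv\psi,\qquad\hat S_j\psi\equiv\mu_j\psi .$$
Since $PP_0\equiv P_0$, we have $d_\mu(\psi)\equiv0$. Lemma 2 gives $\rho_0(\mu)\equiv1$, so $\mu\in K$. Modulo $O(\hbar^\infty)$, neither $P_0$ nor $\hat S_jP_0$ depends on $\chi$. Hence the same $\psi$ and $\mu$ serve for every $K$.

**Step 2: moving to a neighbouring lattice point.** Choose a real $\theta\in C_c^\infty(B)$ that equals $\pi/2$ near $K$ and is supported in the interior of $\{\chi=1\}$. Put $\rho=\sin\theta$. For $k\in\mathbb Z^n$ with $|k|=1$, let $V_k$ be the quantization of $e_k*\rho(S)_*$. By (7),
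$$
PV_k\equiv V_k,\qquad\hat S_jV_k\equiv V_k(\hat S_j+\hbar k_j),\qquad V_k^*V_k\equiv\rho^2[S].\tag{9}
$$
The identity $\sin^2\theta+\cos^2\theta=1$ gives $V_k^*V_k+\big(1-(1-\cos\theta)[S]\big)^2\equiv1$. Therefore
$$\|V_k\|\le1+O(\hbar^\infty).\tag{10}$$

Let $0<\varepsilon=O(\hbar^\infty)$ dominate $d_\mu(\psi)$, the errors in (9) and (10), and the error in Lemma 2 for $h=\rho^2$. Suppose that $\rho(\lambda)=1$ and that $v$ is a unit vector with $d_\lambda(v)\le\sqrt\varepsilon$. Then (9), (10) and Lemma 2 give
$$
d_{\lambda+\hbar k}(V_kv)\le d_\lambda(v)+C\varepsilon,\qquad\|V_kv\|^2=1+O(\sqrt\varepsilon).
$$
So $v'=V_kv/\|V_kv\|$ satisfies
$$d_{\lambda+\hbar k}(v')\le d_\lambda(v)+C'\varepsilon,\tag{11}$$
with $C'$ independent of $\lambda$, $v$ and $\hbar$.

**Step 3: reaching every lattice point.** For small $\hbar$, the closed cubes of the lattice $\mu+\hbar\mathbb Z^n$ that meet $K$ lie in $\{\rho=1\}$. Their union is connected, and two cubes that meet share a vertex. So every lattice point $\lambda\in K$ is joined to $\mu$ by a self-avoiding edge path in $\{\rho=1\}$. Such a path has $O(\hbar^{-n})$ steps.

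Apply (11) along the path, starting from $\psi$. The defect stays $O(\hbar^{-n}\varepsilon)$. This is less than $\sqrt\varepsilon$ for small $\hbar$, so every step is allowed. We arrive at a unit vector $v$ with $d_\lambda(v)\equiv0$, uniformly in $\lambda$.

Finally, $\hat H_jP\equiv f_j[S]$. Lemma 2, applied to each coefficient of $f_j$, gives
$$\hat H_jPv\equiv f_j(\lambda)Pv,\qquad\|Pv\|\equiv1 .$$
Take $\psi_\lambda=Pv/\|Pv\|$. The bound on the distance to the spectrum follows because $\hat H_j$ is self-adjoint. ∎

## 6. Proof of (d)

For $z=(q,p)$ and a real symplectic matrix $\Phi$, define $n\times n$ matrices $Q,R$ by $\binom QR=\Phi\binom{\mathbf 1}{i\mathbf 1}$. Then $Q$ is invertible, and
$$
G_{z,\Phi}(x)=(\pi\hbar)^{-n/4}(\det Q)^{-1/2}\exp\frac i\hbar\Big(\tfrac12(x-q)\cdot RQ^{-1}(x-q)+p\cdot(x-q)\Big)
$$
is a unit vector. We use two standard facts about these Gaussians [H, CR]. The first follows by rescaling and parity, and the second by substitution.

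* **(G1)** Let $b$ be a polynomial plus a $C_c^\infty$ function. If $b$ vanishes to order $r$ at $z$, then $\|\mathrm{Op}(b)G_{z,\Phi}\|=O(\hbar^{r/2})$, locally uniformly in the data. If $b$ is odd about $z$, its expectation in $G_{z,\Phi}$ is zero.
* **(G2)** Let $z_t$ be a trajectory of a real Hamiltonian $b$, let $\Phi_t$ be the linearized flow, and let $T_t$ be the second-order Taylor polynomial of $b$ at $z_t$. With the square root continued along the path,
$$G_t=\exp\Big(\frac i\hbar\int_0^t(p\cdot\dot q-b)\,dt'\Big)\,G_{z_t,\Phi_t}$$
solves $i\hbar\,\partial_tG_t=\mathrm{Op}(T_t)G_t$.

Choose $z_0$ over the ball where $\rho_0=1$. Put $G=G_{z_0,\mathbf 1}$ and $M_j=e^{-2\pi i\hat S_j/\hbar}$. By (G1), $P_0G\equiv G$.

**$G$ is an approximate eigenvector of $M_j$.** In the notation of (b), relation (7) gives $\hat S_jA_k\equiv A_k(\hat S_j+\hbar k_j)$. Since $k_j$ is an integer, (8) gives $M_jA_k\equiv A_kM_j$. Summing over $k$, we get $[M_j,\hat a]\equiv0$ for every $a\in\mathcal A$ supported over $K$.

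The harmonic oscillator $N=\mathrm{Op}(|z-z_0|^2)-n\hbar$ has kernel $\mathbb CG$ and spectral gap $2\hbar$. Both $P_0$ and $NP_0$ quantize elements of $\mathcal A$ supported over $K$, and $NP_0G\equiv NG=0$ by (G1). Thus
$$NP_0M_jG\equiv0,\qquad P_0M_jG\equiv M_jG .$$
The spectral gap now gives $M_jG\equiv c_jG$ for some scalar $c_j$.

**The eigenvalue.** Apply (G2) to $b=s_j$, starting at $z_0$. The flow is $2\pi$-periodic on $U$, so $z_{2\pi}=z_0$ and $\Phi_{2\pi}=\mathbf 1$. The phase integral over one period is $\oint p\,dq-2\pi s_j=0$. Hence $G_{2\pi}=(-1)^\ell G$, where $\ell$ is the winding number of $\det Q_t$.

The tangent planes to the torus along the cycle are the images under $\Phi_t$ of the initial one. Deform the loop $\Phi_t$ into $U(n)$, which changes neither $\ell$ nor $m_j$. For a unitary loop, $Q_t$ is the unitary matrix itself, and the Maslov index is by definition the winding number of $(\det Q_t)^2$, up to the sign convention. So $m_j=\pm2\ell$.

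Now compare $G_t$ with $u_t=e^{-it\hat S_j/\hbar}G$ for $0\le t\le2\pi$. Since $\hat S_j=\mathrm{Op}(\chi s_j)+O(\hbar^2)$, (G1) gives
$$r_t:=(\hat S_j-\mathrm{Op}(T_t))G_t=\mathrm{Op}(C_t)G_t+O(\hbar^2),$$
where $C_t$ is the cubic Taylor term of $s_j$ at $z_t$. Therefore $\|r_t\|=O(\hbar^{3/2})$ and $\langle r_t,G_t\rangle=O(\hbar^2)$. Duhamel's formula gives $\|u_t-G_t\|=O(\hbar^{1/2})$, and so
$$
\hbar\,\Big|\frac d{dt}\langle G_t,u_t\rangle\Big|=|\langle r_t,u_t\rangle|\le|\langle r_t,G_t\rangle|+\|r_t\|\,\|u_t-G_t\|=O(\hbar^2).
$$
At $t=2\pi$ this yields $c_j=(-1)^{m_j/2}+O(\hbar)$.

**Conclusion.** Run Step 1 of §5 starting from $G$, with the operators $M_j-c_j$ added to the list of $Z_i$. This is allowed because $[\hat S_l,M_j]\equiv0$ by (8). The resulting vector satisfies both $M_j\psi\equiv c_j\psi$ and $\hat S_j\psi\equiv\mu_j\psi$. Hence
$$e^{-2\pi i\mu_j/\hbar}\equiv c_j=(-1)^{m_j/2}+O(\hbar).$$
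That is, $\mu_j=\hbar m_j/4+O(\hbar^2)$ modulo $\hbar\mathbb Z$. Only the lattice $\mu+\hbar\mathbb Z^n$ enters (c), so this proves (d). ∎
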